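# Exact optimisation of on-line principal component analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine globally optimal node-dependent learning rates for Sanger's rule, started at random in $N\to\infty$ dimensions. The data are Gaussian, with $M$ principal components above a general background spectrum. Component $l$ can be found after $(1+o(1))\tau_lN\ln N$ examples and no sooner, and we give $\tau_l$ explicitly. One schedule attains all $M$ thresholds together. The lower bound holds for all hierarchical Hebbian rules, even nonlinear ones with feedback from the unknown components. We also obtain the exact residual error of the schedule. It is optimal for a white background and for the leading component, and optimal under one further condition in the remaining cases. Local optimisation of the learning rate is strictly slower than global optimisation for every non-white background, by a factor that can be arbitrarily large.

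## 1. Introduction

The performance of an on-line algorithm depends on how its learning rates change during training. A rate can be optimised locally, for the best next step [4], or globally, for the best result at a given final time [5]. Schlösser, Saad and Biehl [1] applied both methods to Sanger's rule [2,3] for data with a white background. They derived the locally optimal rates and found numerically that global optimisation performs similarly.

Later work gives general convergence guarantees for on-line principal component analysis (PCA), up to constants and logarithms [6–9]. It also shows that a random start leads to a long search phase [10,11]. The sharpest result we know is due to Dey [12]. For one component of variance $1+\theta$, a white background and a constant rate $\eta<2\theta$, the search takes $N\ln N/(2\theta\eta-\eta^2)$ examples. The best constant rate is therefore $\eta=\theta$.

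Here we allow several components, a general background spectrum $\rho$ with upper edge $\lambda_+$, and time-dependent rates with feedback. For a component of variance $\lambda_l$, the optimal search takes $\tau_lN\ln N$ examples, where
$$\tau_l=\min_{\lambda_+<z<\lambda_l}\int\frac{\lambda^2\,d\rho(\lambda)}{4(\lambda_l-z)(z-\lambda)}.\tag{1}$$
Theorem 1 shows that local optimisation misses this threshold for every non-white background. Theorem 2 shows that no hierarchical rule beats it, and bounds the error afterwards. Theorem 3 gives the optimal schedule.

Related results exist for least-squares regression. There, greedy rates are optimal for isotropic problems and can be poor otherwise [13,14]. Annealing schedules have also been optimised by using the integrated rate as the time variable [15,16], a device we use in Section 4. The main new tools here are a speed limit for the span of the students and a proof that optimally driven students decouple.

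## 2. General Framework

**Data and learning rules.** The examples $\xi\in\mathbb R^N$ are independent centred Gaussians. Their covariance $C$ has orthonormal eigenvectors $B_j$ and eigenvalues
$$\lambda_1>\dots>\lambda_M>\lambda_{M+1}\ge\dots\ge\lambda_N\ge\lambda_->0 .$$
The numbers $M,\lambda_1,\dots,\lambda_M,\lambda_-$ are fixed. We assume that $\rho_N=N^{-1}\sum_{j>M}\delta_{\lambda_j}$ converges weakly to $\rho$, that $\lambda_{M+1}\to\lambda_+=\max\operatorname{supp}\rho<\lambda_M$, and that
$$\int(\lambda_+-\lambda)^{-2}d\rho=\infty .\tag{2}$$
Condition (2) holds for every finitely supported $\rho$, and for every density that vanishes at most linearly at the edge. The background is *white* if $\rho$ is a point mass, as in [1]. We put $t=\int\lambda\,d\rho$ and $t_N=\operatorname{tr}C/N$.

The students $J_1,\dots,J_M$ start as independent uniform unit vectors. With $x_l=J_l\cdot\xi$, Sanger's rule is
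$$J_l'\propto J_l+\frac{\eta_l}{N}x_l\Big(\xi-\sum_{k\le l}x_kJ_k\Big),\qquad |J_l'|=1.\tag{3}$$
The rates are bounded by an arbitrary fixed constant. They may depend on $C$ and on the whole past.

Our lower bounds hold for the larger class of *hierarchical rules*,
$$\hat J_l=J_l+\frac1N\varphi_l(x_1,\dots,x_l)\,\xi,\qquad J_l'\propto\hat J_l+\frac1N\sum_{k<l}c_{lk}\hat J_k,\qquad |J'_l|=1.\tag{4}$$
The functions $\varphi_l$ may be chosen anew before each step, using $C$ and the past. We require that $\varphi_l$, $\partial\varphi_l/\partial x_l$ and $c_{lk}$ be bounded by a fixed polynomial in $|x|$ when $|x|\le\ln^2N$ and $|\xi|^2\le2\operatorname{tr}C$. Rule (3) is the case
$$\varphi_l=\frac{\eta_lx_l\,(1+N^{-1}\sum_{k<l}x_k\varphi_k)}{1-\eta_lx_l^2/N},\qquad c_{lk}=-\frac{\eta_lx_lx_k}{1-\eta_lx_l^2/N}.$$

We write
$$R_{lj}=J_l\cdot B_j,\qquad Q_{kl}=J_k\cdot J_l,\qquad X_{kl}=J_k^\top CJ_l,\qquad \epsilon_l=1-R_{ll}^2 .$$
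The cost function of [1] is $\epsilon=M^{-1}\sum_l\epsilon_l$. After $\mu$ examples the time is $\alpha=\mu/N$. We put $L=\ln N$ and train until $T=\tau L$, with $\tau$ fixed.

**Conventions.** Statements about trajectories hold with probability tending to one, uniformly for $\alpha\le T$. The symbol $\tilde O$ hides powers of $L$, and $c$ denotes positive constants. A quantity is *predictable* if it is determined before the current example is drawn.

Outside an event of probability $e^{-cL^2}$, each Gaussian variable used below is at most $L$ times its standard deviation. Likewise, each quadratic form $\xi^\top W\xi$ used below is within $O(L\sqrt N)$ of its mean. We use these bounds, and the corresponding truncations in Azuma's inequality, without further comment.

**Equations of motion.** For a non-white background the order parameters include the signed measures $q_{kl}=\sum_{j>M}R_{kj}R_{lj}\delta_{\lambda_j}$. We measure them in the norm dual to $C^1$.

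**Lemma 1.** *Under rule (3), put $a_l=\eta_l(X_{ll}-\sum_{i<l}X_{li}Q_{li})+\frac12\eta_l^2t_NX_{ll}$. The equations*
$$\dot R_{lj}=(\eta_l\lambda_j-a_l)R_{lj}-\eta_l\sum_{i<l}X_{li}R_{ij},\tag{5}$$
$$\dot q_{kl}=[(\eta_k+\eta_l)\lambda-a_k-a_l]\,q_{kl}+\eta_k\eta_lX_{kl}\,\lambda\rho_N-\eta_k\sum_{i<k}X_{ki}q_{il}-\eta_l\sum_{i<l}X_{li}q_{ki}\tag{6}$$
*hold in integrated form, with error $\tilde O(N^{-1/2})$ on every time interval.*

*Proof.* The normalising factor in (3) is
$$1+\frac{\eta_l}Nx_l\sum_{i<l}x_iQ_{li}-\frac{\eta_l^2x_l^2|\xi|^2}{2N^2}+\tilde O(N^{-2}).$$
For $\|W\|\le1$ we have $\langle x_kx_l\,\xi^\top W\xi\rangle=X_{kl}\operatorname{tr}(CW)+O(1)$. Hence (5) and (6) give the conditional mean increments of $R_{lj}$ and $J_k^\top WJ_l$ up to $\tilde O(N^{-2})$, where $W$ projects on any range of background eigenvalues. The increments are $\tilde O(1/N)$. Azuma's inequality and a union bound control all these projections and all time intervals. Summation by parts in $\lambda$ extends the bound to $C^1$ test functions. ∎

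The term $\eta_k\eta_lX_{kl}$ arises because the students share each example. It is absent from the equation for $Q_{kl}$ printed in [1].

**The growth rate.** Let
$$F(z)=\int\frac{\lambda^2}{z-\lambda}\,d\rho .$$
For $\eta>0$, let $z(\eta)$ be the root $z>\lambda_+$ of $\eta F(z)=2$, or $\lambda_+$ if there is none. This is the top of the spectrum of the operator $f\mapsto\lambda f+\frac\eta2\lambda\int\lambda f\,d\rho$ on $L^2(\rho)$. The Rayleigh–Ritz principle therefore gives
$$r_l(\eta):=2\eta(\lambda_l-z(\eta))=\inf_f\Big[2\eta\Big(\lambda_l-\int\lambda f^2d\rho\Big)-\eta^2\Big(\int\lambda f\,d\rho\Big)^2\Big].\tag{7}$$
The infimum is over continuous $f\ge0$ with $\int f^2d\rho=1$. For $\eta\le0$ we define $r_l$ by the right-hand side, which is then nonpositive. The function $r_l$ is concave.

At $\eta=2/F(z)$ we have $r_l=4(\lambda_l-z)/F(z)$, the reciprocal of the integral in (1). That integral is strictly convex in $z$, and by (2) its minimiser $z_l$ is interior. Thus $r_l$ has a unique maximiser $\eta_l^*$, and
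$$\eta_l^*=\frac2{F(z_l)},\qquad\lambda_l=z_l+\frac{F(z_l)}{|F'(z_l)|},\qquad r_l(\eta_l^*)=\frac1{\tau_l}.\tag{8}$$
In particular the $\eta_l^*$ are distinct, and $\tau_1<\dots<\tau_M$.

**A speed limit.** The students may be nearly linearly dependent, so we follow their span. Fix $k,l\le M$ and write $V=V_k=\operatorname{span}(J_1,\dots,J_k)$, $B=B_l$ and $P=I-BB^\top$. For a positive semidefinite matrix $W$ let
$$s_W=\max_{v\in V\setminus\{0\}}\frac{(B\cdot v)^2}{v^\top Wv}.$$
Then $s=s_P$ is the squared cotangent of the angle between $B$ and $V$. Let $s^-$ be the same quantity for $V_{k-1}$, with $s^-=0$ if $k=1$.

Divide the background spectrum into bins of width $L^{-6}$, starting at $\lambda_-$. Keep the bins $b$ whose $\rho_N$-mass $\rho_b$ is at least $L^{-9}$. The discarded mass is $O(L^{-3})$. Let $u_b$ be the left endpoint of bin $b$ and $P_b$ its spectral projection. Put
$$W_b=P_b+L^{-12}P,\qquad s_b=s_{W_b},\qquad t_b=\operatorname{tr}(CW_b)/N=(1+o(1))u_b\rho_b .$$
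Then $s/2\le s_b\le L^{12}s$. Since $\sum_bW_b\le(1+o(1))P$ and $\sum_bu_bW_b\le(1+o(1))CP$, we also have
$$\frac1s\ge(1-o(1))\sum_b\frac1{s_b},\qquad\frac1{s_C}\ge\lambda_l+(1-o(1))\sum_b\frac{u_b}{s_b}.\tag{9}$$
We stop the process if $s$ exceeds $L^2$. Lemma 3 will show that this does not happen.

**Lemma 2.** *Fix a hierarchical rule and $\delta\in(0,1)$. One step increases $s$ and $s_b$ by at most $\tilde O(1/N)$. There are predictable $D_b$ such that, for any given predictable weight $0\le p\le\tilde O(1)/(s_b+N^{\delta-1})$,*
$$\sum p\,(s_b'-s_b)\le\int pD_b\,d\alpha+N^{-\delta/3}\tag{10}$$
*on every time interval, with failure probability at most $e^{-cL^2}$. They always satisfy*
$$D_b\le(1+o(1))\frac{(\lambda_l-u_b)^2}{\lambda_lt_b}+O(s_b/L^2).\tag{11}$$
*Whenever $s^-\le N^{-\delta}s$, they also satisfy*
$$D_b\le2\eta(\lambda_l-u_b)s_b-(1-o(1))\frac{\eta^2t_bs_b^2}{s_C}+O(s_b/L^2).\tag{12}$$
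*Here $\eta$ is a bounded predictable effective rate that does not depend on $b$. For Sanger's rule, $\eta=\eta_k+o(1)$.*

*Proof.* Let $\varphi$ be the linear form on $V$ with $\varphi(J_i)=\varphi_i$. By (4), the new span is $V'=\{v+\varphi(v)\xi/N:v\in V\}$.

*(i) An exact formula.* Use the inner product $(v,v')=v^\top W_bv'$ and its norm. Let $w,\kappa\in V$ represent the forms $v\mapsto B\cdot v$ and $\varphi/N$, so that $\|w\|^2=s_b$. Split $\xi=\xi_V+\xi_\perp$ orthogonally, and put
$$n=\|\xi_\perp\|^2,\qquad y=B\cdot\xi_\perp=B\cdot\xi-(w,\xi),\qquad\psi=\varphi(w),\qquad c_\xi=1+(\kappa,\xi_V).$$
Within $V\oplus\mathbb R\xi_\perp$, the form $v\mapsto B\cdot v$ is represented by $w+y\xi_\perp/n$. The hyperplane $V'$ has normal $-\kappa+c_\xi\xi_\perp/n$. Projecting gives
$$s_b'-s_b=\frac{y^2}n-\frac{(c_\xi y-n\psi/N)^2}{n(c_\xi^2+n\|\kappa\|^2)}=\frac{2c_\xi y\psi/N-n\psi^2/N^2+y^2\|\kappa\|^2}{c_\xi^2+n\|\kappa\|^2}.\tag{13}$$
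Here $y$ and $\|\xi_V\|$ are $\tilde O(1)$, and $n=Nt_b(1+\tilde O(N^{-1/2}))$. This bounds the increase in one step. The same argument applies to $s$.

Put $\Omega=1+Nt_b\|\kappa\|^2$ and $\zeta=\min(1,N\|\kappa\|^2)$. The last denominator in (13) is $\Omega(1+\tilde O(N^{-1/2}))$. We also have $|\psi|/N=\tilde O(\|\kappa\|)$ and $\tilde O(N^{-1/2})|\psi|\le t_b\psi^2/L+\tilde O(1/N)$. Hence
$$s_b'-s_b\le\frac{2y\psi-(1-2/L)t_b\psi^2}{N\Omega}+\tilde O\Big(\frac\zeta N+\frac1{N^2}\Big).\tag{14}$$

*(ii) Large steps are rare.* In this paragraph, form $\kappa,n,c_\xi$ with the Euclidean inner product. One step multiplies the Gram determinant of $J_1,\dots,J_k$ by
$$(c_\xi^2+n|\kappa|^2)(1+\tilde O(1/N))\ge(1+n|\kappa|^2/2)(1-\tilde O(1/N)).$$
The determinant starts near one and never exceeds one. So the sum of $\min(1,N|\kappa|^2)$ over the whole run is $\tilde O(1)$. While $s\le L^2$, the two norms on $V$ agree up to powers of $L$. Therefore $\sum\zeta=\tilde O(1)$, and the remainder in (14) contributes $\tilde O(N^{-\delta})$ to (10).

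*(iii) Removing the noise.* Write $y=\bar y+\tilde y$, where $\bar y$ is the conditional mean given $x_1,\dots,x_k$ and the past. Given these, $\tilde y$ is a centred Gaussian of variance $\tilde O(1)$, while $p,\psi,\Omega$ are fixed. Use the exponential martingale with parameter $N^{\delta/2}$. Since $p/N=\tilde O(N^{-\delta})$, it gives
$$\sum\frac{2p\tilde y\psi}{N\Omega}\le\sum\frac{p\,t_b\psi^2}{LN\Omega}+L^2N^{-\delta/2}$$
on all intervals. It remains to bound $\sum pG(\psi)/(N\Omega)$, where $G(\psi)=2\bar y\psi-t'\psi^2$ and $t'=(1-3/L)t_b$.

The operator norm of $W_b(C-u_b)^2$ is $O(L^{-12})$. So for $v\in V$,
$$\operatorname{Cov}(y,v\cdot\xi)=(\lambda_l-u_b)B\cdot v+O(L^{-6}\sqrt{s_b}\,|v|).\tag{15}$$
In particular $\bar y=\tilde O(\sqrt{s_b})$.

*(iv) Using the hierarchy.* Write $J_k=\sigma e+J^-$ with $J^-\in V_{k-1}$, where $e^\top Ce=1$ and $e$ is $C$-orthogonal to $V_{k-1}$. Then $g=e\cdot\xi$ is a standard Gaussian independent of $x_<=(x_1,\dots,x_{k-1})$. Define
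$$\chi=\frac{\varphi_k(x_<,x_k)-\varphi_k(x_<,J^-\!\cdot\xi)}\sigma,\qquad\eta=\langle g\chi\rangle,$$
setting $\chi=0$ if $|x_<|$, $|J^-\!\cdot\xi|$ or $|g|$ exceeds $L^{3/2}$. The derivative bound on $\varphi_k$ makes $\eta$ bounded, however small $\sigma$ is. For Sanger's rule $\partial\varphi_k/\partial x_k=\eta_k+\tilde O(1/N)$, so $\eta=\eta_k+o(1)$.

Write $w=\gamma e+w^-$ with $w^-\in V_{k-1}$. Since $|w|^2\le s_b^2+L^{12}s_b$, both $\gamma$ and $|w^-|$ are $\tilde O(\sqrt{s_b})$. The hierarchy gives $\psi=\gamma\chi+\psi_0(x_<)$ for some function $\psi_0$.

As a function of $\psi_0$, $G$ is a concave quadratic whose maximiser is $\tilde O(\sqrt{s_b})$. Clip $\psi_0$ at $\pm L^K\sqrt{s_b}$, with $K$ a large constant, and let $\bar\psi$ be the resulting value of $\psi$. Then $G(\psi)\le G(\bar\psi)$ and $|G(\bar\psi)|=\tilde O(s_b)$, so
$$G(\psi)/\Omega\le G(\bar\psi)+\tilde O(s_b\zeta).$$
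By (ii), the last term contributes $\tilde O(1/N)$ to (10). Azuma's inequality replaces $G(\bar\psi)$ by its conditional mean at a cost $\tilde O(N^{-1/2})$.

Write $\bar y=y_gg+y_<$, with $y_<$ linear in $x_<$. Write $\bar\psi=\gamma\eta g+\psi'$, so that $\langle g\psi'\rangle=0$. Completing the square in $\psi'$ gives
$$\langle G(\bar\psi)\rangle\le D_b:=2\gamma\eta y_g-t'\gamma^2\eta^2+\langle y_<^2\rangle/t' .$$
This proves (10).

*(v) The two bounds.* First, $D_b\le\langle\bar y^2\rangle/t'$. By (15),
$$\langle\bar y^2\rangle^{1/2}\le(\lambda_l-u_b)\sqrt{s_C}+O(L^{-6}\sqrt{s_b}).$$
Square this using $(a+a')^2\le(1+1/L)a^2+(1+L)a'^2$. Since $s_C\le1/\lambda_l$ and $t_b\ge cL^{-9}$, we get (11).

Next suppose $s^-\le N^{-\delta}s$. Then (15) gives $\langle y_<^2\rangle/t'=O(s_b/L^2)$. Moreover,
$$\gamma\,B\cdot e=s_b-B\cdot w^-=s_b(1+\tilde O(N^{-\delta/2})),\qquad(B\cdot e)^2\le s_C ,$$
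so $\gamma^2\ge(1-o(1))s_b^2/s_C$. Finally, $y_g=(\lambda_l-u_b)B\cdot e+O(L^{-6}\sqrt{s_b})$. This error contributes at most $t_b\gamma^2\eta^2/L+O(s_b/L^2)$ to $D_b$, which proves (12). ∎

**Lemma 3.** *For every hierarchical rule, $s=O(L)$ throughout. Fix $\delta\in(0,1)$. On every interval $[\alpha_1,\alpha_2]$ on which $s\ge N^{\delta-1}$ and $s^-\le N^{-\delta}s$,*
$$\ln\frac{s(\alpha_2)}{s(\alpha_1)}\le(\alpha_2-\alpha_1)\,r_l(\bar\eta)+o(L),\tag{16}$$
*where $\bar\eta$ is the mean effective rate on the interval. At all times,*
$$s(\alpha)\le N^{-1+o(1)}e^{\alpha/\tau_l}.\tag{17}$$

*Proof.* Take $p=1$ in (10), and use (11) and Gronwall's inequality. On every interval,
$$s_b(\alpha_2)\le(1+o(1))\Big[s_b(\alpha_1)+\frac{(\lambda_l-u_b)^2}{\lambda_lt_b}(\alpha_2-\alpha_1)\Big]+N^{-c}.\tag{18}$$
Initially $s=\tilde O(1/N)$. Hence (9) gives $s=O(L)$, and the process is never stopped.

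Take $f$ as in (7), and probability weights $\nu_b\propto\rho_bf(u_b)^2$. The potential $\Psi=\sum_b\nu_b\ln s_b$ differs from $\ln s$ by $O(\ln L)$. By (9) and Cauchy–Schwarz,
$$\frac1{s_C}\sum_b\nu_bt_bs_b\ge(1-o(1))\Big(\sum_b\sqrt{\nu_bt_bu_b}\Big)^2=\Big(\int\lambda f\,d\rho\Big)^2-o(1).$$
Apply (10) and (12) with $p=1/\max(s_b,N^{\delta-1}/2)$, and use the concavity of the logarithm. The increase of $\Psi$ is then at most the time integral of the bracket in (7), plus $o(L)$. The bracket is concave in $\eta$, so Jensen's inequality lets us replace $\eta$ by $\bar\eta$. Finitely many $f$ approximate the infimum in (7) to any given accuracy, uniformly over the bounded range of $\eta$. This proves (16).

We prove (17) by induction on $k$. Suppose $s$ exceeds $N^{3\delta-1}e^{\alpha/\tau_l}$ at time $\alpha_2$. Let $\alpha_1$ be the step just after the last earlier time at which $s\le N^{2\delta-1}e^{\alpha/\tau_l}$. By induction, $s^-\le N^{-\delta}s$ on $[\alpha_1,\alpha_2]$. One step adds only $\tilde O(1/N)$, so the left side of (16) is at least $(\alpha_2-\alpha_1)/\tau_l+\delta L-o(1)$. This contradicts $r_l\le1/\tau_l$. ∎

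## 3. Locally Optimised Learning Rate

The first student is unaffected by the others, so it suffices to study it alone. Maximising $dR_{11}^2/d\alpha$ in (5) gives
$$\eta_1=\frac{\lambda_1-X_{11}}{t_NX_{11}}.\tag{19}$$
For a white background this is the rate of [1]. Substituting it into (5) shows that $R_{11}^2$ grows at the logarithmic rate $\hat r(\eta_1)+o(1)$, where
$$\hat r(\eta)=\frac{\lambda_1t\eta^2}{1+t\eta}.$$
On $\eta\ge0$ the function $r_1-\hat r$ is concave. It starts from zero with positive slope and eventually becomes negative. Let $\eta^\circ$ be its positive zero, and put $\tau^\circ=1/r_1(\eta^\circ)$.

**Theorem 1.** *Under the locally optimal rate (19), $\max_{\alpha\le\tau L}R_{11}^2\to0$ in probability for every $\tau<\tau^\circ$. We have $\tau^\circ=\tau_1$ for a white background and $\tau^\circ>\tau_1$ otherwise. With $\Delta=\lambda_1-\lambda_+$,*
$$\tau^\circ\ge\frac{t(\lambda_1-2\Delta)}{4\Delta^2},\qquad\tau_1\le\frac{F(\lambda_+)}{4\Delta}.$$
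*Thus, for any fixed $\rho$ with $F(\lambda_+)<\infty$, the ratio $\tau^\circ/\tau_1$ is at least $c/\Delta$ as $\Delta\to0$.*

*Proof.* Let $z=z_1$ and $F_1=\int\lambda(z-\lambda)^{-1}d\rho=(F(z)+t)/z$. By (8), the inequality $\hat r(\eta_1^*)\ge r_1(\eta_1^*)$ is equivalent to $(\lambda_1-z)F_1\le t$, that is, to
$$F(z)F_1\le t\,|F'(z)| .$$
This is Chebyshev's association inequality for the increasing functions $1/(z-\lambda)$ and $\lambda/(z-\lambda)$ under the probability measure $\lambda\rho/t$. Equality holds exactly when $\rho$ is a point mass. So $\eta^\circ\le\eta_1^*$ and $\tau^\circ\ge\tau_1$, with equality exactly in that case.

Now fix a small $\delta>0$, and suppose that $R_{11}^2$ first reaches $\delta$ at a time $\alpha_2\le\tau L$. Let $\alpha_1$ be its last upward crossing of $N^{\delta-1}$ before then. The rates are bounded, so $\alpha_2-\alpha_1\ge cL$. On this interval the errors in (5) are negligible relative to $R_{11}$. Convexity of $\hat r$ and (16) give
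$$\hat r(\bar\eta)-o(1)\le\frac{(1-\delta)L}{\alpha_2-\alpha_1}\le r_1(\bar\eta)+o(1).$$
Hence $\bar\eta\le\eta^\circ+o(1)$. Since $r_1$ increases up to $\eta_1^*\ge\eta^\circ$, it follows that $\tau\ge(1-\delta)\tau^\circ$. For $\tau<\tau^\circ$ and small $\delta$ this is impossible.

Finally, $\hat r(\eta^\circ)=r_1(\eta^\circ)\le2\eta^\circ\Delta$. If $\lambda_1>2\Delta$, this gives $\eta^\circ\le2\Delta/(t(\lambda_1-2\Delta))$, and so the bound on $\tau^\circ$. The bound on $\tau_1$ follows by letting $z\downarrow\lambda_+$ in (1). ∎

## 4. Globally Optimised Learning Rate

The error after the search phase is governed by
$$K_l(S)=\lambda_l\int\lambda\,e^{-2(\lambda_l-\lambda)S}d\rho,\qquad\Gamma_l=\Big(\int_0^\infty\!\sqrt{K_l(S)}\,dS\Big)^2,\qquad\Gamma_l^0=\int\frac{\lambda_l\lambda\,d\rho}{(\lambda_l-\lambda)^2}.$$
Minkowski's inequality gives $\Gamma_l\ge\Gamma_l^0$, with equality exactly for a white background.

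**Theorem 2.** *The following hold for every hierarchical rule and every $l\le M$.*

*(a) If $\tau<\tau_l$, no student finds component $l$: $|R_{kl}|\le N^{-c}$ for all $k$ and all $\alpha\le T$.*

*(b) If $\tau>\tau_l$, then*
$$\epsilon_l(T)\ge\frac{\Gamma_l^0-o(1)}{(\tau-\tau_l)L}.$$

*(c) Suppose also that the projection of $B_l$ on $V_{l-1}$ has length at most $N^{-c}$ throughout. Then $\Gamma_l^0$ in (b) can be replaced by $\Gamma_l$. For $l=1$ this condition is void.*

*Proof.* Part (a) is (17) for $V_M$.

For the other parts take $V=V_l$, so that $\epsilon_l\ge1/(1+s)$. Fix a small $\delta>0$. By (17), all $s_b$ are at most $N^{-c}$ until time $(\tau_l-\delta)L$. Apply (18) from that time to $T$, use (9), and let $\delta\to0$. This gives (b).

For (c), put $m_b=1/s_b$. By (9) it suffices to bound $\sum_bm_b(T)$ from below, and we may assume that this sum is less than one. Let $\alpha_1\ge(\tau_l-\delta)L$ be the last time at which the sum falls below one. By the one-step bound it then equals $1-o(1)$.

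On $[\alpha_1,T]$ all $s_b$ exceed one, so $s\ge L^{-12}$ and (12) applies. Take $p=1/\max(1,s_b)^2$ and use the convexity of $1/s_b$. We obtain
$$\dot m_b\ge-\big[2|\eta|(\lambda_l-u_b)+O(L^{-2})\big]m_b+(1-o(1))\eta^2\lambda_lt_b$$
in integrated form, with error $N^{-c}$. Put $S(\alpha)=\int_\alpha^T|\eta|$ and $\tilde K(S)=\lambda_l\sum_bt_be^{-2(\lambda_l-u_b)S}$. Then
$$\sum_bm_b(T)\ge(1-o(1))\Big[e^{-2\lambda_lS(\alpha_1)}+\int_{\alpha_1}^T\eta^2\tilde K(S(\alpha))\,d\alpha\Big]-N^{-c}.$$
If $S(\alpha_1)\le(\ln L)/(4\lambda_l)$, the first term is at least $L^{-1/2}$, which is enough. Otherwise Cauchy–Schwarz and Fatou's lemma give
$$(T-\alpha_1)\int_{\alpha_1}^T\eta^2\tilde K\,d\alpha\ge\Big(\int_0^{S(\alpha_1)}\!\sqrt{\tilde K}\,dS\Big)^2\ge\Gamma_l-o(1).$$
Letting $\delta\to0$ completes the proof. ∎

Sanger's rule meets these bounds with the following deterministic schedule. Student $l$ uses the constant rate $\eta_l^*$ until time $(\tau_l+\delta)L$. If $\tau_l<\tau$, it then anneals according to
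$$\eta_l(\alpha)=\min\Big\{L^{-1/2},\ \frac{\sqrt{\Gamma_l/K_l(S(\alpha))}}{(\tau-\tau_l-2\delta)L}\Big\},\qquad S(\alpha)=\int_\alpha^T\eta_l .\tag{20}$$
This equation is solved backwards from $S(T)=0$.

**Theorem 3.** *Let $\delta\to0$ sufficiently slowly. Under this schedule, simultaneously for all $l$ with $\tau_l<\tau$, we have $\epsilon_l=o(1)$ from time $(\tau_l+2\delta)L$ onwards, and*
$$\epsilon_l(T)=\frac{\Gamma_l+o(1)}{(\tau-\tau_l)L}.$$
*Moreover, $|Q_{kl}|$ and $|R_{kl}|$ remain below $N^{-c}$ for all distinct $k,l\le M$.*

*Proof.* We work with a fixed small $\delta$ and let it tend to zero at the end. All measures are regarded as living on a fixed interval $I=[\lambda_-,\lambda']$, where $\lambda_+<\lambda'<\min_lz_l$.

Since the $\eta_l^*$ are distinct, there is $c_0\in(0,1/(2\tau_M))$ such that $r_j(\eta_k^*)\le1/\tau_j-2c_0$ for all $k\ne j$. Put $c_1=c_0\tau_1<1/2$.

Let $\omega(\alpha)$ be the running maximum of all $\|q_{kl}\|$ and $|R_{kl}|$ with $k\ne l$ and $k,l\le M$. The off-diagonal $X_{kl}$ and $Q_{kl}$ are $O(\omega)$. Steps 1–4 are carried out up to the first time that $\omega$ exceeds $N^{-c_1/2}$. Step 5 shows that this time is never reached. By (17),
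$$|R_{kj}|\le N^{o(1)}E_j,\qquad E_j(\alpha)=N^{-1/2}e^{\alpha/(2\tau_j)}.\tag{21}$$

*Step 1: a student at constant rate.* Write $q,R,X,a,\eta,z$ for $q_{ll},R_{ll},X_{ll},a_l,\eta_l^*,z_l$. Up to $O(\omega^2)$, Lemma 1 gives
$$\dot q=2(\eta\lambda-a)q+\eta^2X\lambda\rho_N,\qquad\dot R=(\eta\lambda_l-a)R,\tag{22}$$
with $X=\lambda_lR^2+\int\lambda\,dq$ and $R^2+\int dq=1$.

Put $h(\lambda)=\lambda/(z-\lambda)$ and $H=\int h\,dq$. Since $\eta F(z)=2$,
$$\dot H=2(\eta z-a)H+2\eta\lambda_lR^2+o(1).\tag{23}$$
The quantity $H$ is bounded above. It is also bounded away from zero, because a small $H$ forces $R^2$ near one and hence $\dot H>0$. So on every interval of the constant-rate phase,
$$\int_{\alpha_1}^{\alpha_2}(a-\eta z)\,d\alpha=\int_{\alpha_1}^{\alpha_2}\frac{\eta\lambda_lR^2}H\,d\alpha+O(1)+o(\alpha_2-\alpha_1).\tag{24}$$

By (21), $R=o(1)$ until time $(\tau_l-\delta)L$. We claim that on $[\delta L,(\tau_l-\delta)L]$,
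$$q=\pi_l+o(1),\qquad a=\eta z+o(1),\tag{25}$$
where $\pi_l$ is the probability measure proportional to $h\rho$.

To see this, set $R=0$ and $\rho_N=\rho$ in (22). The solutions are then the normalised solutions of
$$\dot m=\mathcal Am:=2\eta(\lambda-z)m+\eta^2\Big(\int\lambda\,dm\Big)\lambda\rho .$$
Outside the negative interval $2\eta(I-z)$, the spectrum of $\mathcal A$ consists of the roots $v$ of
$$1=\eta^2\int\frac{\lambda^2\,d\rho}{v+2\eta(z-\lambda)}.$$
Taking imaginary parts shows that these roots are real. By monotonicity the only one is the simple root $v=0$, with right eigenvector $\pi_l$ and left eigenvector $h$. Hence the normalised solutions converge to $\pi_l$, uniformly over initial probability measures. By Gronwall's inequality, the true trajectory follows them within $o(1)$ over any fixed length of time. This proves (25).

*Step 2: escape.* Let $A(\alpha)=\int_0^\alpha(\eta\lambda_l-a)$. Until time $(\tau_l-\delta)L$, equation (24) gives $A=\alpha/(2\tau_l)+O(1)+o(\alpha)$.

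Apply variation of constants to the recursion for $R$, keeping its martingale part. By (21), the coupling terms $X_{li}R_{il}$ are at most $N^{-c_1/2+o(1)}E_l$. Therefore
$$\sqrt Ne^{-A(\alpha)}R(\alpha)=\sqrt NR(0)+\mathcal M(\alpha)+o(1),$$
where the martingale $\mathcal M$ has conditional variance $(\eta^2\lambda_lX+o(1))e^{-2A}/N$ per step.

On a fixed interval $[0,\alpha_0]$, the functions $X$ and $A$ have deterministic limits by (22). The martingale central limit theorem then shows that the right-hand side at $\alpha_0$ is asymptotically Gaussian, with variance at least one. (The same Gaussian amplitude appears for a single student in [12].) The variance accumulated after $\alpha_0$ is $O(e^{-c\alpha_0})$. Letting $\alpha_0$ grow, we find
$$R^2=N^{-\delta/\tau_l+o(1)}\quad\text{at time }(\tau_l-\delta)L .$$

For small $\delta$ this exceeds $N^{-c_1/2}$, so the errors in (22) are now negligible relative to $R$. By (22) and (23), the ratio $Y=R^2/H$ obeys the logistic equation
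$$\dot Y=Y\big(1/\tau_l-2\eta\lambda_lY+o(1)\big).$$
Thus $R^2\ge c$ at time $(\tau_l+\delta)L$.

*Step 3: annealing.* Let $\eta$ now denote the rate (20). While $R$ is bounded away from zero, the measure $m=q/R^2$ satisfies
$$\dot m=-2\eta(\lambda_l-\lambda)m+\eta^2\Big(\lambda_l+\int\lambda\,dm\Big)\lambda\rho_N ,$$
with integrated error $N^{-c}$. Since $\eta\le L^{-1/2}$, the mass of $m$ stays bounded, so the equation holds until $T$.

The time spent in the second branch of (20) is $\int dS/\eta\le(\tau-\tau_l-2\delta)L$. The rate is nonincreasing, so it equals $L^{-1/2}$ for at least the first $\delta L$ units of annealing. From time $(\tau_l+\frac32\delta)L$ onwards, the mass of $m$ is therefore $O(L^{-1/2})$. Everything present at that time is damped by a factor $e^{-c\delta\sqrt L}$ before $T$.

Let $K_{l,N}$ be $K_l$ with $\rho_N$ in place of $\rho$. Variation of constants gives
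$$\epsilon_l(T)\le(1+o(1))\int\eta\,K_{l,N}(S)\,dS+o(1/L)\le\frac{(1+o(1))\sqrt{\Gamma_l}}{(\tau-\tau_l-2\delta)L}\int_0^\infty\frac{K_{l,N}}{\sqrt{K_l}}\,dS+o(1/L).$$
Since $\lambda_{M+1}\to\lambda_+\in\operatorname{supp}\rho$, the last integrand is $O(e^{-(\lambda_l-\lambda_+)S/2})$. By dominated convergence the integral tends to $\sqrt{\Gamma_l}$.

*Step 4: components not yet found.* Let $k\ne j$. By (24) and the choice of $c_0$,
$$\int_{\alpha_1}^{\alpha_2}(\eta_k\lambda_j-a_k)\,d\alpha\le\Big(\frac1{2\tau_j}-c_0\Big)(\alpha_2-\alpha_1)+o(L).$$
This remains true once student $k$ anneals, since the integrand is then $o(1)$. The forcing term in (5) is at most $N^{o(1)}\omega E_j$. So for $\alpha\le(\tau_j-\delta)L$,
$$|R_{kj}|\le N^{o(1)}(e^{-c_0\alpha}+\omega)E_j\le N^{-c_1+o(1)}+N^{-\delta/(3\tau_M)}\omega .\tag{26}$$

*Step 5: decoupling.* Call $[0,\delta L]$ and the intervals $[(\tau_l-\delta)L,(\tau_l+2\delta)L]$ *windows*. Every off-diagonal drift in (5) and (6) is $O(\omega)$. So one window multiplies $\omega+N^{-c_1}$ by at most $N^{O(\delta)}$.

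Consider an interval between windows, or after the last one. Students $1,\dots,p$ have converged and have rates $o(1)$. The others satisfy (25). Let $Z$ collect the $q_{kl}$ with $k<l$ and the $R_{kj}$ with $k\ne j$, $j\le p$. The remaining off-diagonal overlaps are bounded by (26). For $k\ne l$,
$$X_{kl}=\int\lambda\,dq_{kl}+\lambda_kR_{kk}R_{lk}+\lambda_lR_{kl}R_{ll}+O(\omega^2).$$
Lemma 1 therefore gives
$$\dot Z=(\mathcal L+o(1))Z+O\big(N^{-c_1+o(1)}+N^{-\delta/(3\tau_M)}\omega+\omega^2\big),\tag{27}$$
where $\mathcal L$ is a constant bounded operator. It has one block for each pair $k<l$.

- If $k<l\le p$, the block is zero.
- If $k\le p<l$, it is
$$\dot q_{kl}=\eta_l^*(\lambda-z_l)q_{kl},\qquad\dot R_{lk}=-\eta_l^*z_lR_{lk}\mp\eta_l^*\int\lambda\,dq_{kl}.$$
This is triangular with negative spectrum.
- If $p<k<l$, put $d_i=\eta_i^*(z_i-\lambda)>0$ and $d=d_k+d_l$. The block is
$$\dot q_{kl}=-d\,q_{kl}+\Big(\int\lambda\,dq_{kl}\Big)(\eta_k^*\eta_l^*\lambda\rho-\eta_l^*\pi_k).$$

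In the last case, a spectral value $v$ with $\operatorname{Re}v>0$ would satisfy
$$1=\eta_k^*\eta_l^*\int\frac{\lambda^2\,d\rho}{v+d}-\eta_l^*\int\frac{\lambda\,d\pi_k}{v+d}.$$
The second integral has positive real part. Also $\int\lambda^2d_i^{-1}d\rho=2/\eta_i^{*2}$ by (8). By the arithmetic–geometric mean inequality and Cauchy–Schwarz, the right-hand side has real part strictly less than
$$\eta_k^*\eta_l^*\int\frac{\lambda^2\,d\rho}{2\sqrt{d_kd_l}}\le1 .$$
So there is no such $v$.

The spectrum of $\mathcal L$ thus lies in $\operatorname{Re}v\le0$, and $\|e^{\alpha\mathcal L}\|=O(e^{\varepsilon\alpha})$ for every $\varepsilon>0$. By Gronwall's inequality, the propagator of $\mathcal L+o(1)$ is at most $N^{o(1)}$ over times $O(L)$. The terms containing $\omega$ in (26) and (27) can then be absorbed. Each interval outside the windows multiplies $\omega+N^{-c_1}$ by at most $N^{o(1)}$.

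Initially $\omega=\tilde O(N^{-1/2})$. Hence $\omega\le N^{-c_1+O(\delta)+o(1)}$ up to the stopping time. For small $\delta$ this is below $N^{-c_1/2}$, so the stopping time is never reached.

A diagonal argument now lets $\delta\to0$, which gives the upper bound on $\epsilon_l(T)$. The bound on $\omega$ implies the condition of Theorem 2(c), which supplies the matching lower bound. ∎

## 5. Discussion

Theorems 2 and 3 determine the globally optimal cost. For $\tau\notin\{\tau_1,\dots,\tau_M\}$, its limit is the staircase
$$\epsilon=1-\frac{\#\{l:\tau_l<\tau\}}M .$$
Feedback, nonlinear modulation and hierarchical coupling cannot move any step earlier. In particular, $\tau_l$ does not depend on the gaps between the $M$ principal eigenvalues.

The failure of local optimisation has a simple interpretation. A small rate lets the student accumulate weight near the top of the background spectrum, where it competes with the signal. A larger rate spreads that weight out again. The greedy rule counts the immediate cost of this noise but not its later benefit.

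The inequality $4(\lambda_l-z)(z-\lambda)\le(\lambda_l-\lambda)^2$ gives
$$\tau_l\ge\int\frac{\lambda^2\,d\rho}{(\lambda_l-\lambda)^2},$$
with equality only for a white background. The right-hand side is the number of examples per dimension at which the corresponding sample eigenvalue leaves the bulk in batch PCA [17]. The agreement between the on-line and batch constants noticed in [12] is therefore special to white backgrounds.

The practical rule of [1] starts annealing when the mutual overlaps $Q_{kl}$ become appreciable. Under the optimal rates they vanish as $N\to\infty$, so this signal is lost in very high dimension. The output variance $X_{ll}=\langle x_l^2\rangle$ does mark the transition. By (25), its plateau value is $z_l/(1+\eta_l^*t/2)$. After escape at the same rate, $R_{ll}$ stays bounded away from zero, so by (22) the time average of $X_{ll}$ is $\lambda_l/(1+\eta_l^*t/2)$.

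## 6. Examples

**White background.** Let $\rho=\delta_1$ and $\theta_l=\lambda_l-1$, which is $b_l^2+2b_l$ in the notation of [1]. Then $F(z)=1/(z-1)$, and
$$\eta_l^*=\theta_l,\qquad\tau_l=\theta_l^{-2},\qquad\Gamma_l=\Gamma_l^0=\lambda_l/\theta_l^2 .$$
The annealing rate is asymptotic to $1/(\theta_l(\alpha-\tau_lL))$. For $\tau>\theta_M^{-2}$, the optimal cost among all hierarchical rules is
$$\epsilon=\frac{1+o(1)}{M\ln N}\sum_{l=1}^M\frac{1+\theta_l}{\theta_l^2\tau-1}.$$
This solves the global optimisation problem of [1] to leading order, for random initial conditions.

**A band of eigenvalues.** Let $d\rho\propto\lambda^{-2}\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}\,d\lambda$. Put $t_2=\int\lambda^2d\rho$, $\lambda_0=(\lambda_++\lambda_-)/2$ and $\sigma=(\lambda_+-\lambda_-)/4$. Then $F/t_2$ is the Stieltjes transform of a semicircle. For $\eta\ge2\sigma/t_2$ this gives
$$r_l(\eta)=2\eta(\lambda_l-\lambda_0)-t_2\eta^2-4\sigma^2/t_2,$$
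and hence
$$\eta_l^*=\frac{\lambda_l-\lambda_0}{t_2},\qquad\tau_l=\frac{t_2}{(\lambda_l-\lambda_+)(\lambda_l-\lambda_-)}.$$
For a small gap $\Delta$, global optimisation needs of order $\Delta^{-1}N\ln N$ examples to find the first component. By Theorem 1, local optimisation needs at least of order $\Delta^{-2}N\ln N$.

## 7. Conclusion

The fastest hierarchical search for principal components uses Sanger's rule with the constant node-dependent rates (8), and its duration is given by (1). Annealing by (20) then gives the error $\Gamma_l/(T-\tau_l\ln N)$ to leading order. Local optimisation loses time for every non-white background.

For $l\ge2$ and a non-white background, we have proved the constant $\Gamma_l$ optimal only when the earlier students stay nearly orthogonal to $B_l$. Without that condition our lower bound has the constant $\Gamma_l^0$. The optimal rates require the eigenvalues of $C$, and we have not analysed a rule that estimates them during training. Non-hierarchical methods, such as those with momentum, lie outside our lower bounds.
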